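\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CZFm}{\mathbf{CZF}^-}
\newcommand{\mvf}{\mathbf{mvf}}
\newcommand{\Full}{\mathbf{Full}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pr}[1]{\langle #1 \rangle}

\title{Binary Refinement Implies Neither Fullness nor Exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
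\maketitle

\section{Introduction}

This paper concerns the axiom which takes the place of Power set in Aczel's constructive set theory {\bf CZF} \cite{aczel78}. Its purpose is to show that this axiom cannot be reduced to its two-valued case. Our tool is the exact completion of categories with display maps, due to van den Berg and Moerdijk \cite{BM1}.

Write $\CZFm$ for {\bf CZF} without Subset collection (see Appendix A). For sets $a$ and $b$, let $\mvf(a,b)$ be the class of total relations from $a$ to $b$. A subset $z$ of this class is \emph{full} if every element of $\mvf(a,b)$ includes an element of $z$. For a fixed set $b$, consider the following statement.
\begin{description}
\item[$\Full(b)$:] For every set $a$, the class $\mvf(a,b)$ has a full subset.
\end{description}
Over $\CZFm$, Subset collection is equivalent to Fullness, which asserts $\Full(b)$ for all $b$, and Fullness implies the Exponentiation axiom of Myhill \cite{AR,myhill}.

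The best known use of Fullness is to prove that the Dedekind reals form a set. Crosilla, Ishihara and Schuster \cite{CIS} extracted from this proof a principle of Refinement, and showed that its binary case suffices.
\begin{description}
\item[Binary refinement:] For every set $a$ there is a set $D$ such that, whenever $a = x_0 \cup x_1$, there are $y_0, y_1 \in D$ with $y_i \subseteq x_i$ and $a = y_0 \cup y_1$.
\end{description}
Since a total relation from $a$ to $2$ is a cover of $a$ by two subsets, this is a rephrasing of $\Full(2)$. It turned out to be stronger than it looks. Aczel, Crosilla, Ishihara, Palmgren and Schuster \cite{ACIPS} derived from it every instance of Exponentiation whose codomain has decidable equality. Ziegler \cite{ziegler} then proved that unrestricted Refinement is equivalent to Fullness. These results raise the following questions, which to our knowledge have remained open.
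\begin{itemize}
\item[(i)] Does Binary refinement imply Fullness, perhaps with the help of Exponentiation?
\item[(ii)] Does it imply Exponentiation?
\item[(iii)] If not, does it help to replace $2$ by a larger codomain, such as $\omega$ or $\omega^\omega$, or to assume dependent choice?
\end{itemize}
We answer all three in the negative. By the \emph{finite types} we mean the classes generated from $\omega$ by products and function spaces, and {\bf RDC} is relativised dependent choice.

\begin{theo}\label{main}
The theory $\CZFm$ with Full separation is consistent with each of the following.
\begin{itemize}
\item[\rm (a)] Exponentiation and Binary refinement hold, every set is subcountable, and $\mvf(\omega,\omega)$ has no full subset.
\item[\rm (b)] Exponentiation and {\bf RDC} hold, $\Full(b)$ holds for every finite type $b$, and Fullness fails.
\item[\rm (c)] {\bf RDC} holds, every finite type $b$ is a set and satisfies $\Full(b)$, and Exponentiation fails.
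\end{itemize}
\end{theo}

The closest earlier independence results concern the weakness of Exponentiation. Lubarsky \cite{lubarsky05} showed that it does not imply Fullness. Lubarsky and Rathjen \cite{LR} showed that it does not even imply that the Dedekind reals form a set, so that it does not imply Binary refinement. Together with the latter result, Theorem \ref{main} gives the complete picture.

\begin{coro}
Over $\CZFm$, a conjunction of principles among Fullness, $\Full(\omega)$, Binary refinement and Exponentiation implies another of them only if this follows from
\[ \text{Fullness} \Rightarrow \Full(\omega) \Rightarrow \text{Binary refinement}, \qquad \text{Fullness} \Rightarrow \text{Exponentiation}. \]
\end{coro}

To explain the method, recall the main point of \cite{BM1}. In order to model set theory one does not need a category with quotients. A category of assemblies with a class of display maps will do, because the quotients can be added afterwards without changing subobjects. The sets of the model are then quotients of displayed assemblies, and a function between two sets is represented by a total relation between assemblies. All the principles above thereby become statements about how much a realiser of totality reveals about the relation it realises.

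We control this by letting realisers ask questions whose answers are drawn from a set they cannot see. One realiser then serves too many relations for Fullness to hold. If any two of the hidden sets have a third in common, a realiser still determines a functional relation, and Exponentiation holds. If the hidden sets can be shrunk so as to fix a numerical output, refinement holds. These two properties can be arranged separately.

Several ingredients come from elsewhere. Non-deterministic realisers were first used to separate unique from arbitrary existence by Lifschitz \cite{lifschitz}. Local operators given by a family of sets of answers go back to Pitts \cite{pitts}, and were studied by Lee and van Oosten \cite{LvO}. Their reading in terms of hidden choices is Kihara's \cite{kihara}. Our display maps are modelled on the subcountable maps in the effective topos \cite{JM,BM2}, which give the model of {\bf CZF} found by Streicher \cite{streicher} and Lubarsky \cite{lubarsky06}. In that model Fullness holds.

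The contents of the paper are as follows. In Section 2 we associate a category with display maps to every oracle, and in Section 3 we pass to its exact completion and the model of set theory it contains. In Section 4 we give conditions on the oracle under which Exponentiation and $\Full(b)$ hold or fail. In Section 5 we construct three oracles and prove Theorem \ref{main}.

\part*{The categorical setting}

In this part we construct the models. We work in {\bf ZFC}, and take the terminology and the labels of the categorical axioms from \cite{BM1}.

Fix a non-trivial partial combinatory algebra $\A$ with at most continuum many elements. We write $\pr{a,b}$ for coded pairs, $(w)_0$ and $(w)_1$ for their projections, and $n$ for the $n$-th numeral. For $P, Q \subseteq \A$ we put
\[ P \wedge Q = \{ \pr{a,b} : a \in P,\ b \in Q \}, \qquad P \Rightarrow Q = \{ e : ea \in Q \text{ for all } a \in P \}. \]
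A statement such as $ea \in Q$ includes the assertion that $ea$ is defined.

\section{Assemblies}

\subsection{Assemblies relative to an oracle}

\begin{defi}
An \emph{oracle} is a map $j: \Pow\A \to \Pow\A$ for which there are $\eta, \beta \in \A$ such that, for all $P, Q \subseteq \A$:
\begin{description}
\item[(J1)] $j\emptyset = \emptyset$, and $P \subseteq Q$ implies $jP \subseteq jQ$.
\item[(J2)] $\eta \in (P \Rightarrow jP)$.
\item[(J3)] If $c \in jP$ and $f \in (P \Rightarrow jQ)$, then $\beta c f \in jQ$.
\end{description}
\end{defi}

One should think of an element of $jP$ as a computation whose result lies in $P$. The term $\beta c f$ runs $c$ and continues with $f$.

\begin{defi}
An \emph{assembly} is a set $X$ with a non-empty set $E(x) \subseteq \A$ of \emph{realisers} for every $x \in X$. A \emph{morphism} $f: X \to Y$ is a function which is \emph{tracked} by some $e \in \A$, meaning that $e \in (E(x) \Rightarrow jE(fx))$ for all $x$. We write $\E$ for the resulting category.
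\end{defi}

For a set $S$, let $\nabla S$ be the assembly on $S$ with $E(s) = \A$. Every function into it is a morphism. A subset $Z \subseteq \A$ is regarded as an assembly by putting $E(z) = \{z\}$. We write $A$ for $\A$ itself, and $N$ for the set of numerals, regarded in this way.

\begin{prop}\label{asm}
The category $\E$ is a locally cartesian closed positive Heyting category with natural numbers object $N$ and indexed W-types.
\end{prop}
\begin{proof}
Identities and composites are tracked using $\eta$ and $\beta$. Finite limits and sums are formed on underlying sets. A pair $(x,y)$ is realised by $E(x) \wedge E(y)$, and realisers in a sum are tagged with $0$ or $1$. A morphism into a sum splits its domain as a sum, since the tag can be found by running the tracker. Hence sums are disjoint and stable.

Every element of an assembly is a morphism from $1$, so the monos are the injections. A \emph{predicate} $\varphi: X \to \Pow\A$ determines the subobject $X_\varphi$ consisting of the $x$ with $\varphi(x) \neq \emptyset$, realised by $E(x) \wedge \varphi(x)$. Every mono $m: Y \to X$ is of this form: take $\varphi(my) = E(y)$, and $\varphi$ empty off the image. We have $X_\varphi \leq X_\psi$ iff a single element belongs to $(E(x) \wedge \varphi(x)) \Rightarrow j\psi(x)$ for all $x$. Pullback along $f: Y \to X$ is precomposition, and by {\bf (J2)} and {\bf (J3)} its adjoints are
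\[ (\exists_f \varphi)(x) = \bigcup_{fy = x} E(y) \wedge \varphi(y), \qquad (\forall_f \varphi)(x) = \bigcap_{fy = x} \big( E(y) \Rightarrow j\varphi(y) \big). \]
These commute with pullback up to equivalence, so $\E$ is regular and Heyting.

The dependent product of $Z \to Y$ along $f$ consists of the pairs $(x,u)$ in which $u$ is a tracked section over the fibre $Y_x$. It is realised by the $\pr{a,e}$ with $a \in E(x)$ and $e$ tracking $u$. Recursion on $N$ is tracked by iterating $\beta$.

For the W-type of $f$, consider the well-founded trees $\sup_x t$ for the underlying function. Define $E(\sup_x t)$ recursively as the set of $\pr{a,e}$ with $a \in E(x)$ and $e \in (E(y) \Rightarrow jE(ty))$ for all $y \in Y_x$. Let $W$ consist of the trees which have a realiser. By {\bf (J1)} it is closed under subtrees, so $\sup$ is an isomorphism $P_f W \to W$.

Now let $(Z \to I, s)$ be an algebra for the polynomial functor of $I^* f$. Choose $r$ with $r\pr{k,a,e} \in jE(s(i,x,u))$ whenever $k \in E(i)$, $a \in E(x)$ and $e$ tracks $u: Y_x \to Z_i$. By the recursion theorem there is an $h$ with
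\[ h\,k\,\pr{a,e} \simeq r \pr{k,\ a,\ \lambda b.\, \beta (eb) (hk)}. \]
Induction on trees shows simultaneously that $H(i, \sup_x t) = s(i, x, H(i, t-))$ is well defined, and that $hk$ tracks $H(i,-)$ for $k \in E(i)$. Every algebra morphism satisfies this recursion, so $H$ is the only one.
\end{proof}

\begin{rema}\label{logic}
The internal logic of $\E$ is therefore computed as follows. Equality has the value $\A$ or $\emptyset$, conjunction is $\wedge$, implication is $\varphi \Rightarrow j\psi$, and the quantifiers are as displayed above. A sentence is valid iff it has a realiser. If it has none, its negation is valid.
\end{rema}

\subsection{Display maps}

\begin{defi}
A morphism $f: Y \to X$ is \emph{modest} if distinct elements of the same fibre have no common realiser. A \emph{display map} is a morphism isomorphic over its codomain to a modest one. We write $\Sm$ for the class of display maps, and call $X$ a \emph{modest set} if $X \to 1$ is modest.
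\end{defi}

\begin{prop}\label{display}
The class $\Sm$ is a representable class of display maps satisfying {\bf (M)}, {\bf ($\Pi$E)}, {\bf (WE)} and {\bf (NS)}. It has a representation of the form $\pi: U' \subseteq U \times A \to U$.
\end{prop}
\begin{proof}
Pullbacks and sums of modest maps are modest, and so are the maps from $0$, $1$, $1+1$ and $N$ to $1$. This gives {\bf (A1)}, {\bf (A3)}, {\bf (A4)} and {\bf (NS)}. All monos are modest, which gives {\bf (M)} and hence {\bf (A8--10)}. The axioms {\bf ($\Pi$E)} and {\bf (WE)} follow from Proposition \ref{asm}.

{\bf (A5)}: Modesty of a map does not depend on the realisers of its codomain. So it suffices to compose modest maps $g: Z \to Y$ and $f: Y \to X$. Replacing $E(z)$ by $E(gz) \wedge E(z)$ gives an assembly isomorphic to $Z$, on which $fg$ is modest.

{\bf (A7)}: Let $f: Y \to X$ be modest and $p: Z \to Y$ a cover. Let $Y'$ consist of the triples $(y,b,c)$ in which $b$ realises $y$ and $c$ realises some element of $Z_y$, with $\pr{b,c}$ as the only realiser. Choosing such an element of $Z_y$ for each triple defines a morphism $Y' \to Z$ over $Y$. The projection $Y' \to Y$ is a cover because $p$ is one. Its composite with $f$ is modest, because within a fibre $b$ determines $y$. Together with the identity on $X$, this is the required covering square.

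Finally, let $U = \nabla \Pow\A$, and let $U'$ consist of the pairs $(S,a)$ with $a \in S$, realised by $a$. The projection $\pi$ is modest. Given a modest $f: Y \to X$, pull $\pi$ back along $x \mapsto \bigcup_{y \in Y_x} E(y)$. Sending $(x,a)$ to the unique $y \in Y_x$ realised by $a$ defines a cover of $Y$ over $X$.
\end{proof}

\section{The model of set theory}

The category $\E$ lacks the quotients needed to build a model of set theory. They are supplied by the following theorem.

\begin{theo}[{\cite[Sections 5--7]{BM1}}]\label{BM}
Let $(\E, \Sm)$ be a category with a representable class of display maps satisfying {\bf (M)}, {\bf ($\Pi$E)}, {\bf (WE)} and {\bf (NS)}. Then there are an exact category with small maps $(\overline{\E}, \overline{\Sm})$ and a functor $\mathbf{y}: \E \to \overline{\E}$ of positive Heyting categories with the following properties.
\begin{enumerate}
\item The functor $\mathbf{y}$ is full, faithful and bijective on subobjects, and every object is covered by one in its image.
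\item It preserves exponentials, the natural numbers object and representations.
\item A map is small iff it is covered by the image of a display map.
\item The class $\overline{\Sm}$ satisfies {\bf (M)}, and power class objects $\Pow_s X$ exist.
\item The initial $\Pow_s$-algebra $V$ exists. With the membership relation induced by the isomorphism $\Ext: V \to \Pow_s V$, it is a model of $\CZFm$ and Full separation.
\end{enumerate}
\end{theo}

We apply this to Proposition \ref{display}, and suppress $\mathbf{y}$. By item 1, statements about assemblies have the same meaning in both categories. Also, $\overline{\E}$ has only two subterminal objects, so every sentence which is not valid in $V$ is refuted there.

For a modest set $X$, put $\Nm(X) = \nabla((\Pow\A)^X)$. Its elements will be called \emph{names}, and the formula $x \in \sigma$ is interpreted by $\sigma(x)$.

\begin{lemm}\label{dict}
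The following hold in $\overline{\E}$.
\begin{enumerate}
\item For a modest set $X$, the map $\Nm(X) \to \Pow_s X$ classifying the predicate $x \in \sigma$ is a cover. So, internally, every subset of $X$ has a name.
\item Internally, for every $a \in V$ there is a surjection from a subset of $A$ onto $\Ext(a)$.
\item Every modest set is isomorphic to $\Ext(a)$ for some $a: 1 \to V$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Since $X$ is small and {\bf (M)} holds, $\Pow_s X$ classifies all families of subobjects of $X$. Cover it by an assembly $I$. The corresponding subobject of $X \times I$ is given by a predicate, whose transpose is a morphism $I \to \Nm(X)$. The cover factors through this morphism.

(2) The family $(\Ext(a))_{a \in V}$ is small, so it is covered by a pullback of $\pi$. The fibres of such a pullback are subsets of $A$.

(3) For $N$ one takes $a = \omega$ (see \cite[Section 1]{BM2}). Any modest set $X$ has at most continuum many elements, so there is an injection $\iota: X \to \Pow\NN$. Consider the predicate on $N \times X$ with value $\A$ if $n \in \iota x$, and $\emptyset$ otherwise. The formula $\forall n \, (n \in \iota x \leftrightarrow n \in \iota x')$ has a realiser only if $x = x'$, so the classifying map $X \to \Pow_s N$ is monic. Composing it with $\Pow_s N \rightarrowtail \Pow_s V \cong V$ exhibits $X$ as a small subobject of $V$.
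\end{proof}

Accordingly we treat modest sets as elements of $V$. Relations between two sets of $V$ correspond to subsets of the product of their extensions. A subobject of $V$ is a set precisely when it is small. In particular, by {\bf (M)} and the Quotients axiom, the image in $V$ of any internally definable part of $A$ is a set.

\part*{Fullness and Exponentiation}

It remains to decide which principles hold in $V$. Section 4 reduces this to combinatorial properties of the oracle, and Section 5 provides oracles having these properties.

\section{Criteria}

Let $B$ be a modest set, $\sigma \in \Nm(A)$ and $\rho \in \Nm(A \times B)$. We say that $\rho$ is \emph{total on} $\sigma$ for the formula $\forall a \, (a \in \sigma \to \exists b \, (a,b) \in \rho)$. We say that $e \in \A$ \emph{witnesses} $(\sigma, \rho)$ if
\begin{equation}\label{wit}
e\pr{a,s} \in j \Big( \bigcup_{b \in B} E(b) \wedge \rho(a,b) \Big) \qquad \text{for all } a \in \A \text{ and } s \in \sigma(a).
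\end{equation}
Let $\Wit(e,\sigma,\rho)$ be the predicate on $A \times \Nm(A) \times \Nm(A \times B)$ with value $\A$ if this holds, and $\emptyset$ otherwise.

\begin{lemm}\label{witlemma}
It is valid that $\rho$ is total on $\sigma$ iff $\exists e \in A \ \Wit(e,\sigma,\rho)$.
\end{lemm}
\begin{proof}
If $t$ realises totality, then $e = \lambda \pr{a,s}.\, \beta(ta)(\lambda u. us)$ is a witness, and as an element of $A$ it realises itself. Conversely, if $e$ is a witness, then $\lambda a.\, \eta(\lambda s.\, e\pr{a,s})$ realises totality. Neither construction depends on $\sigma$ or $\rho$.
\end{proof}

\subsection{Exponentiation}

\begin{prop}\label{exp}
If $jP \cap jQ \subseteq j(P \cap Q)$ for all $P$ and $Q$, then $V$ satisfies Exponentiation.
\end{prop}
\begin{proof}
Take $B = A$. If $e$ witnesses both $(\sigma,\rho)$ and $(\sigma,\rho')$, then for $s \in \sigma(a)$ the hypothesis gives
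\[ e\pr{a,s} \in j \{ \pr{b,r} : b \in \A,\ r \in \rho(a,b) \cap \rho'(a,b) \}. \]
Running this computation and returning $\pr{b, \pr{r,r}}$ shows that
\begin{equation}\label{link}
\Wit(e,\sigma,\rho) \wedge \Wit(e,\sigma,\rho') \to \forall a \in \sigma \ \exists b \ \big( (a,b) \in \rho \wedge (a,b) \in \rho' \big)
\end{equation}
is valid.

We now argue internally. Let $x$ and $y$ be sets. By Lemma \ref{dict} there are surjections $p: S \to x$ and $p': S' \to y$ with $S, S' \subseteq A$, and a name $\sigma$ for $S$. A function $f: x \to y$ determines the relation
\[ R_f = \{ (a,b) \in S \times S' : f(pa) = p'b \}, \]
which is total on $S$. Say that $e \in A$ \emph{codes} $f$ if $\Wit(e,\sigma,\rho)$ holds for some name $\rho$ of $R_f$. Every function has a code by Lemma \ref{witlemma}. If $e$ codes both $f$ and $g$, then by (\ref{link}) there is for every $a \in S$ some $b$ with $f(pa) = p'b = g(pa)$, and so $f = g$. The class of functions from $x$ to $y$ is thus the image of a part of $A$, and hence a set.
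\end{proof}

\begin{prop}\label{notexp}
Suppose $Z = \{z_0, z_1\} \subseteq \A$ has two elements, and $q \in j\{z_0\} \cap j\{z_1\}$. Then in $V$ the functions from $A$ to $Z$ do not form a set.
\end{prop}
\begin{proof}
Otherwise the exponential $Z^A$ would be a small object of $\overline{\E}$. By Theorem \ref{BM} this exponential is the one computed in $\E$, and $Z^A \to 1$ would be covered in $\E$ by a modest map $Y \to I$. Covers of assemblies are surjective. So $I$ has an element, and the fibre of $Y$ over it maps onto $Z^A$. This fibre has at most $|\A|$ elements. But each of the $2^{|\A|}$ functions from $\A$ to $Z$ is tracked by $\lambda a. q$, and so belongs to $Z^A$.
\end{proof}

\subsection{Fullness}

\begin{defi}
The oracle $j$ \emph{decides} a modest set $B$ if there is a partial function $\lim$ from $\A$ to $B$ with the following property. For every family $(P_b)_{b \in B}$ of subsets of $\A$, if
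\[ c \in j \Big( \bigcup_{b \in B} E(b) \wedge P_b \Big), \]
then $b = \lim c$ is defined and $c \in j(E(b) \wedge P_b)$.
\end{defi}

The function $\lim$ need not be computable. What matters is that it does not depend on the family.

\begin{prop}\label{full}
If $j$ decides $B$, then $V$ satisfies $\Full(B)$.
\end{prop}
\begin{proof}
Define a predicate on $A \times \Nm(A) \times A \times B$ by
\[ C(e,\sigma,a,b) = \{ s \in \sigma(a) : \lim (e\pr{a,s}) \text{ is defined and equals } b \}. \]
Clearly $C(e,\sigma,a,b) \to a \in \sigma$ is valid. We claim that $\Wit(e,\sigma,\rho)$ implies both
\begin{equation}\label{refine}
\forall a \in \sigma \ \exists b \ C(e,\sigma,a,b) \qquad \text{and} \qquad \forall a, b \ \big( C(e,\sigma,a,b) \to (a,b) \in \rho \big).
\end{equation}
Let $e$ witness $(\sigma,\rho)$, and let $s \in \sigma(a)$. By (\ref{wit}), the element $b = \lim(e\pr{a,s})$ is defined and
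\[ e\pr{a,s} \in j(E(b) \wedge \rho(a,b)). \]
Let $\pr{k,r}$ denote the result of running this computation. Returning $\pr{k,s}$ realises the first formula in (\ref{refine}). For the second we are handed some $s \in C(e,\sigma,a,b')$. Then $b' = b$, and we return $r$. Both realisers are obtained uniformly from $e$, which proves the claim.

Arguing internally, let $x$ be a set, $p: S \to x$ a surjection with $S \subseteq A$, and $\sigma$ a name for $S$. For $e \in A$ put
\[ c_e = \{ (pa, b) : C(e,\sigma,a,b) \} \subseteq x \times B. \]
The $c_e$ which are total form a set $z$. Given $r \in \mvf(x,B)$, let $\rho$ be a name for $\{ (a,b) \in S \times B : (pa,b) \in r \}$. By Lemma \ref{witlemma} it has a witness $e$, and by (\ref{refine}) we have $c_e \in z$ and $c_e \subseteq r$. So $z$ is full.
\end{proof}

\begin{prop}\label{notfull}
Suppose $Z \subseteq \A$ is non-empty, and $q \in j(Z \setminus \{z\})$ for every $z \in Z$. Then in $V$ the class $\mvf(A,Z)$ has no full subset.
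\end{prop}
\begin{proof}
By Lemma \ref{dict}, a full subset could be enumerated by a subset of $A$. So there would be names $\sigma \in \Nm(A)$ and $\tau \in \Nm(A \times A \times Z)$ for which both of the following have a realiser:
\begin{gather}
\forall e \in \sigma \ \forall a \ \exists z \ (e,a,z) \in \tau, \label{one} \\
\forall \rho \ \Big( \forall a \, \exists z \, (a,z) \in \rho \ \to \ \exists e \in \sigma \ \forall a, z \, \big( (e,a,z) \in \tau \to (a,z) \in \rho \big) \Big). \label{two}
\end{gather}
By (\ref{one}) and {\bf (J1)}, we can choose a function $g: \A \to Z$ such that $\tau(e,e,g(e)) \neq \emptyset$ whenever $\sigma(e) \neq \emptyset$. Put $\rho(a,z) = \A$ if $z \neq g(a)$, and $\rho(a,z) = \emptyset$ otherwise. Then $\forall a \, \exists z \, (a,z) \in \rho$ is realised by running $q$ and returning $\pr{z,z}$ for its result $z$.

By (\ref{two}) there is an $e$ with $\sigma(e) \neq \emptyset$ such that $\rho(a,z)$ is non-empty whenever $\tau(e,a,z)$ is. Taking $a = e$ and $z = g(e)$ gives a contradiction.
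\end{proof}

\section{Three models}

\subsection{Oracles given by questions}

Let $\D$ be a non-empty family of non-empty subsets of $\A$.

\begin{defi}
The operator $j_\D$ is given by the least relation $c \in jP$ closed under the following two rules.
\begin{description}
\item[(Q0)] If $a \in P$, then $\pr{0,a} \in jP$.
\item[(Q1)] If $D \in \D$ and $ed \in jP$ for all $d \in D$, then $\pr{1,e} \in jP$.
\end{description}
Suppose that for every sequence $\gamma: \NN \to \A$ we have chosen $[\gamma] \in \A$ with $[\gamma]n = \gamma(n)$. Then $j^+_\D$ is defined in the same way, with one more rule.
\begin{description}
\item[(Q2)] Let $T$ be a tree of finite sequences from $\A$, with the one-term sequence $(w_0)$ as its root. Suppose that $fw \in j\{ v : t^\frown v \in T \}$ for every $t \in T$ with last term $w$, and that $e[\gamma] \in jP$ for every infinite branch $\gamma$ of $T$. Then $\pr{2,w_0,f,e} \in jP$.
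\end{description}
\end{defi}

In {\bf (Q1)} a computation asks a question, and must be able to continue on every answer in $D$. The set $D$ belongs to the proof that the computation is correct, and not to the computation itself. The rule {\bf (Q2)} allows one to iterate a computation infinitely often and then use the whole sequence of results.

\begin{lemm}\label{oracle}
Let $j$ be $j_\D$ or $j^+_\D$.
\begin{enumerate}
\item The operator $j$ is an oracle.
\item The element $q = \pr{1, \lambda d. \pr{0,d}}$ belongs to $jD$ for every $D \in \D$.
\item If $\D$ is closed under binary intersections, then $jP \cap jQ \subseteq j(P \cap Q)$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Monotonicity follows by induction on derivations, as does the fact that $c \in jP$ implies $P \neq \emptyset$. In the case of {\bf (Q2)}, the induction hypothesis shows that every node of $T$ has a child, so that $T$ has an infinite branch. Take $\eta = \lambda a. \pr{0,a}$, and use the recursion theorem to find $\beta$ with
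\begin{align*}
\beta \pr{0,a} g &\simeq ga, \\
\beta \pr{1,e} g &\simeq \pr{1, \lambda d.\, \beta(ed)g}, \\
\beta \pr{2,w_0,f,e} g &\simeq \pr{2, w_0, f, \lambda v.\, \beta(ev)g}.
\end{align*}
Then {\bf (J3)} follows by another induction.

(2) Apply {\bf (Q0)} and then {\bf (Q1)}.

(3) We show by induction on the derivation of $c \in jP$ that, for every $Q$, $c \in jQ$ implies $c \in j(P \cap Q)$. The last rule of either derivation is determined by the tag of $c$. The case {\bf (Q0)} is clear. For {\bf (Q1)} use the intersection of the two sets of answers. For {\bf (Q2)} use the intersection of the two trees. Its nodes and its branches satisfy the premises by the induction hypothesis.
\end{proof}

\subsection{Answers from an ultrafilter}

Let $\A$ be Kleene's algebra on $\NN$, so that $A \cong N$. Let $\D$ be a non-principal ultrafilter on $\NN$, and put $j = j_\D$.

\begin{lemm}\label{ultra}
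This oracle decides $2 = \{0,1\}$.
\end{lemm}
\begin{proof}
First, $j(P \cup Q) = jP \cup jQ$, by induction on derivations. Indeed, in the case of {\bf (Q1)} the set $D$ is the union of $\{ d \in D : ed \in jP \}$ and $\{ d \in D : ed \in jQ \}$, and one of these belongs to $\D$.

Put $\lim c = i$ if $c \in j(\{i\} \wedge \A)$. By Lemma \ref{oracle}(3) and {\bf (J1)} there is at most one such $i$. If $c \in j((\{0\} \wedge P_0) \cup (\{1\} \wedge P_1))$, then $c \in j(\{i\} \wedge P_i)$ for some $i$, and this $i$ is $\lim c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Exponentiation holds by Lemma \ref{oracle}(3) and Proposition \ref{exp}. Binary refinement holds by Lemma \ref{ultra} and Proposition \ref{full}. Every set is subcountable by Lemma \ref{dict}(2). Since $\D$ contains the complement of every singleton, Lemma \ref{oracle}(2) shows that Proposition \ref{notfull} applies with $Z = \NN$. So $\mvf(\omega,\omega)$ has no full subset.
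\end{proof}

\subsection{Answers which cannot be inspected}

In the first model the answers were numbers, and this is why $\Full(\omega)$ failed. We now use answers on which no numerical result can depend.

Let $\K$ be Scott's graph model on $\Pow\NN$ \cite{scott}. It is a total combinatory algebra in which every continuous function is representable. In particular, for every sequence $u$ in $\K$ we can choose $[u] \in \K$ with $[u]n = u(n)$. Let $\A = \K \times \K$, with application, combinators, pairing, numerals and $[-]$ all defined componentwise. Write $a^\circ$ for the first component of $a \in \A$. Then $a \mapsto a^\circ$ preserves all of this structure. Put
\[ z_n = (\emptyset, \{n\}) \in \A, \]
so that all the $z_n$ have the same first component. For the rest of this section, $\D$ is a non-empty family of non-empty subsets of $\{ z_n : n \in \NN \}$, and $j = j^+_\D$.

\begin{lemm}\label{erase}
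There is a partial function $\val$ from $\K$ to $\K$ such that, whenever $c \in jP$, the value $\val(c^\circ)$ is defined and
\[ c \in j \{ p \in P : p^\circ = \val(c^\circ) \}. \]
\end{lemm}
\begin{proof}
Let $\Downarrow$ be the least relation on $\K$ with the following closure properties.
\begin{itemize}
\item $\pr{0,v} \Downarrow v$.
\item If $e\emptyset \Downarrow v$, then $\pr{1,e} \Downarrow v$.
\item If $f u(n) \Downarrow u(n+1)$ for all $n$ and $e[u] \Downarrow v$, then $\pr{2,u(0),f,e} \Downarrow v$.
\end{itemize}
By induction, $\Downarrow$ is the graph of a partial function $\val$. We prove the statement by induction on the derivation of $c \in jP$. The case {\bf (Q0)} is clear.

{\bf (Q1)}: For all $d \in D$ we have $(ed)^\circ = e^\circ \emptyset$. So the induction hypothesis gives one value $v$ with $ed \in j\{ p \in P : p^\circ = v \}$ for all $d \in D$. Then $c^\circ \Downarrow v$, and {\bf (Q1)} applies with the same $D$.

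{\bf (Q2)}: Let $T'$ consist of those $(w_0, \ldots, w_n) \in T$ with $w_{k+1}^\circ = \val(f^\circ w_k^\circ)$ for all $k < n$. By the induction hypothesis, $fw \in j\{ v : t^\frown v \in T' \}$ for every $t \in T'$ with last term $w$. In particular $T'$ has an infinite branch. All its branches $\gamma$ have the same sequence $u$ of first components, and so $(e[\gamma])^\circ = e^\circ [u]$ does not depend on $\gamma$. The induction hypothesis therefore gives one value $v$ with $e[\gamma] \in j\{ p \in P : p^\circ = v \}$ for all these branches. Then $c^\circ \Downarrow v$, and {\bf (Q2)} applies with $T'$.
\end{proof}

Call an assembly \emph{plain} if realisers of distinct elements have distinct first components. Plain assemblies are modest sets.

\begin{lemm}\label{plain}
The oracle $j$ decides every plain assembly, and all finite types over $N$ are plain.
\end{lemm}
\begin{proof}
Let $B$ be plain. Put $\lim c = b$ if $(\val(c^\circ))_0 = k^\circ$ for some $k \in E(b)$. There is at most one such $b$. Now suppose $c \in jP$, where $P = \bigcup_b E(b) \wedge P_b$. By Lemma \ref{erase} we have $c \in jP'$, where $P' = \{ p \in P : p^\circ = \val(c^\circ) \}$. As $P'$ is non-empty, $b = \lim c$ is defined, and as $B$ is plain, $P' \subseteq E(b) \wedge P_b$. So $j$ decides $B$.

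Clearly $N$ is plain, and so are products of plain assemblies. Let $B$ be plain, and let $e, e'$ track $f, f': X \to B$, with $e^\circ = e'^\circ$. For $a \in E(x)$ we have $(ea)^\circ = (e'a)^\circ$. By Lemma \ref{erase}, both $E(fx)$ and $E(f'x)$ contain an element with first component $\val((ea)^\circ)$. Hence $fx = f'x$, and $B^X$ is plain.
\end{proof}

\begin{lemm}\label{rdc}
The model $V$ satisfies {\bf RDC}.
\end{lemm}
\begin{proof}
We first show that if $R$ is a total relation on an assembly $X$, then
\begin{equation}\label{dc}
\forall x \in X \ \exists s \in X^N \ \big( s_0 = x \wedge \forall n \, R(s_n, s_{n+1}) \big)
\end{equation}
is valid. Put $P_x = \bigcup_{x'} E(x') \wedge R(x,x')$. By totality there is a $g$ with $ga \in jP_x$ for all $x$ and $a \in E(x)$. For each $x$ and $w \in P_x$, choose an element $\mathrm{next}(x,w)$ among the $x'$ with $w \in E(x') \wedge R(x,x')$.

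Fix $x_0 \in X$ and $a \in E(x_0)$, and put $w_0 = \pr{a,a}$ and $f = \lambda w.\, g(w)_0$. Let $T$ consist of the sequences $(w_0, \ldots, w_n)$ for which $x_{k+1} = \mathrm{next}(x_k, w_{k+1})$ is defined for all $k < n$. For such a sequence we have $fw_n \in jP_{x_n}$, which is the first premise of {\bf (Q2)}. An infinite branch $\gamma$ determines a sequence $(x_n)$ in $X$. This sequence is tracked by $\lambda n.\, \eta([\gamma]n)_0$, and the formula $\forall n \, R(x_n, x_{n+1})$ is realised by $\lambda n.\, \eta([\gamma](n+1))_1$. So there is a fixed $e$ which takes $[\gamma]$ to a computation of a realiser for the existential formula in (\ref{dc}). By {\bf (Q2)}, the term $\lambda a. \pr{2, \pr{a,a}, f, e}$ realises (\ref{dc}).

Now consider an instance of {\bf RDC} for formulas $\varphi$ and $\psi$. Let $Y$ be the object of all $(\vec{p}, x)$ such that the parameters $\vec{p}$ satisfy the hypothesis of this instance and $\varphi(x)$ holds. Relate $(\vec{p}, x)$ to $(\vec{p}, x')$ when $\psi(x,x')$ holds. This relation is total, and it remains total when pulled back to an assembly $X$ covering $Y$. By (\ref{dc}), every element of $Y$ starts a sequence in this relation. The parameters are constant along it, and its second components form a function with domain $\omega$ in $V$, since $N$ is small.
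\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
Since $\mathbf{y}$ preserves exponentials, the finite types of $V$ are those of $\E$. For any $\D$ as above, they are therefore sets and satisfy $\Full(b)$, by Lemma \ref{plain} and Proposition \ref{full}. Moreover {\bf RDC} holds by Lemma \ref{rdc}.

For (b), let $\D$ consist of the cofinite subsets of $Z = \{ z_n : n \in \NN \}$. Exponentiation holds by Lemma \ref{oracle}(3) and Proposition \ref{exp}. Fullness fails by Lemma \ref{oracle}(2) and Proposition \ref{notfull}.

For (c), let $\D = \{ \{z_0\}, \{z_1\} \}$. Exponentiation fails by Lemma \ref{oracle}(2) and Proposition \ref{notexp}.
\end{proof}

\begin{rema}
Dependent choice cannot be added to (a) as it stands, since under countable choice $\omega^\omega$ is a full subset of $\mvf(\omega,\omega)$. We do not know whether Binary refinement, Exponentiation and {\bf RDC} together imply $\Full(\omega)$ for arbitrary domains.
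\end{rema}

\appendix

\section{Set-theoretic axioms}

The theory $\CZFm$ is based on intuitionistic first-order logic. Its axioms are Extensionality, Empty set, Pairing, Union, Infinity, Set induction, Bounded separation and Strong collection, as formulated in \cite[Appendix A]{BM1}. The further principles used above are the following.
\begin{description}
\item[Full separation:] For every set $a$ and every formula $\varphi$, the class $\{ x \in a : \varphi(x) \}$ is a set.
\item[Exponentiation:] For all sets $a$ and $b$, the functions from $a$ to $b$ form a set.
\item[RDC:] For all formulas $\varphi$ and $\psi$: if $\forall x \, (\varphi(x) \to \exists y \, (\varphi(y) \wedge \psi(x,y)))$ and $\varphi(x_0)$, then there is a function $f$ on $\omega$ with $f(0) = x_0$ such that $\varphi(f(n))$ and $\psi(f(n), f(n+1))$ hold for all $n$.
\end{description}
A set is \emph{subcountable} if it is the image of a subset of $\omega$.

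\end{document}
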